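# Necessary and Sufficient Conditions for the Bernstein–von Mises Phenomenon via Isotonized Posterior in Wicksell's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gili, Jongbloed and van der Vaart obtained a Bernstein–von Mises (BvM) theorem for the isotonized Dirichlet posterior in Wicksell's problem. They assume a bounded density of the observations, a finite first moment, and an exact power law of order $\gamma>1/2$ at the point of interest. We give a necessary and sufficient condition for the BvM phenomenon, valid for every true distribution. It removes these assumptions at interior points, and it yields new BvM theorems at $\gamma=1/2$, with rate $\sqrt n/\log n$, and at infinitely flat points. No normalization works for $\gamma<1/2$. The same condition makes Efron's bootstrap consistent, which answers a question of these authors. When the two sides of the point differ in smoothness, the limit can be the maximum or minimum of a Brownian motion over an interval. This happens at the origin, where the normal limit stated earlier does not hold. We recover that limit with a modified posterior.

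## 1. Introduction

Wicksell's problem asks for the size distribution of spheres in an opaque material when only their circular profiles in a planar section can be measured. The same model relates the positions of stars in a globular cluster to their projections on the sky. In both cases one observes a sample $Z_i=Y_iX_i$, $i=1,\dots,n$, where $X_i\sim F_0$ on $(0,\infty)$ and $Y_i\sim\operatorname{Be}(1,1/2)$ are independent. Put $\mu(ds)=\frac\pi2s^{-1/2}\,dF_0(s)$. The density $g_0$ of the law $G_0$ of the observations, and the function $V_0$ to be estimated, are

$$
g_0(z)=\frac1\pi\int_{(z,\infty)}\frac{\mu(ds)}{\sqrt{s-z}},\qquad V_0(x)=\int_x^\infty\frac{g_0(z)}{\sqrt{z-x}}\,dz=\mu(x,\infty). \tag{1.1}
$$

For a finite measure $G$ on $[0,\infty)$, let

$$
U_G(t)=2\int\big(\sqrt z-\sqrt{(z-t)_+}\big)\,dG(z),
$$

and let $\hat V_G$ be the right derivative of the least concave majorant (LCM) of $U_G$ on $[0,\infty)$. The function $U_0=U_{G_0}$ is the primitive of $V_0$. The empirical measure $\mathbb G_n$ gives the *Isotonized Inverse Estimator* (IIE) $\hat V_n=\hat V_{\mathbb G_n}$. A Dirichlet process prior $\operatorname{DP}(\alpha)$ on the law of the observations gives the posterior $\operatorname{DP}(\alpha+n\mathbb G_n)$. The law of $\hat V_G$ under this posterior is the *Isotonized Inverse Posterior* (IIP).

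We say that the *BvM property* holds at $x$ if there are constants $a_n>0$ such that, in probability,

$$
a_n^{-1}\big(\hat V_G(x)-\hat V_n(x)\big)\mid Z_1,\dots,Z_n\rightsquigarrow N(0,1). \tag{1.2}
$$

Smoothness at $x$ is described by the nondecreasing functions

$$
b_\pm(h)=\int_0^1|V_0(x\pm uh)-V_0(x)|\,du,\qquad h>0,
$$

with $b_-(h)=\infty$ for $h>x$.

Theorem 2.2 of Gili, Jongbloed and van der Vaart [9] states (1.2) for $x\ge0$, with $a_n^2=g_0(x)\log n/(2\gamma n)$. It assumes that $b_\pm(h)\sim Kh^\gamma$ for some $\gamma>1/2$ (only $b_+$ is involved at $x=0$), that $g_0$ is bounded and has a finite first moment, and that $\alpha$ has a bounded density. We improve on it in four ways.

1. **Characterization.** Theorem 2.2 below determines all pairs $(F_0,x)$ with $0<V_0(x)<\infty$ for which (1.2) holds, and gives the rate.
2. **Sharp range of smoothness.** Under a power law at $x>0$, the BvM property holds if and only if $\gamma\ge1/2$. No boundedness or moment condition is needed.
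3. **Bootstrap.** Efron's bootstrap is consistent whenever the BvM property holds.
4. **Non-normal limits.** Theorem 2.1 gives the limits at points of asymmetric smoothness. It shows that the statement in [9] needs correction at $x=0$, and Proposition 3.2 provides a replacement.

#### Motivation and connections with the literature

Groeneboom and Jongbloed [12] introduced the IIE and found the variance $g_0(x)/2$ in the differentiable case. Golubev and Levit [11] identified the factor $1/(2\gamma)$ in the efficient variance over Hölder classes, and [7] established adaptation of the IIE to $\gamma$. Intervals on which $V_0$ is constant are studied in [7, 8]. Sen and Woodroofe [16] proved bootstrap consistency under differentiability, and its extension to other degrees of smoothness is left open in [9]. For projection posteriors in monotone regression, see [4].

The proofs in [7, 9, 12, 16] localize at a single bandwidth. We follow the slopes of $U_G$ over all bandwidths at once. After a change of time, their noise is one Brownian motion, shared by the two sides of $x$.

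Several of our ideas have precedents. The functional (2.6) has the form of the Skorokhod map for a time-dependent interval [3]. Asymmetric smoothness in isotonic regression is treated in [15], and the anomalous behaviour of the Grenander estimator at zero in [19]. Our necessity results parallel two facts about the bootstrap: for the mean it requires attraction to the normal law [10], and for functionals with Gaussian input it requires a linear derivative [5].

## 2. Main results

Throughout, $x\ge0$ is fixed with $0<V_0(x)<\infty$, and we write $w=z-x$ and $Gf=\int f\,dG$. The finite base measure satisfies

$$
\int\log\big(1+|z-x|^{-1/2}\big)\,d\alpha(z)<\infty, \tag{2.1}
$$

which holds if it has a bounded density near $x$.

The slope of $U_G$ over $[x-u,x+v]$ is $G\phi_{u,v}$, where

$$
\phi_{u,v}=\frac{u\,l_u+v\,r_v}{u+v},\qquad l_u(z)=2\,\frac{\sqrt{(w+u)_+}-\sqrt{w_+}}{u},\qquad r_v(z)=2\,\frac{\sqrt{w_+}-\sqrt{(w-v)_+}}{v},
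$$

and $\phi_{0,v}=r_v$. For $a>0$, the switch relation [13, Lemma 3.2] says that $\hat V_G(x)\le a$ if and only if the smallest maximizer of $U_G(t)-at$ is at most $x$. A maximizer exists because $U_G(t)=O(\sqrt t)$. Hence

$$
\hat V_G(x)=\inf_{0\le u\le x}\ \sup_{v>0}G\phi_{u,v}=\sup_{v>0}\ \inf_{0\le u\le x}G\phi_{u,v}. \tag{2.2}
$$

Since $0\le\phi_{u,v}\le2|w|^{-1/2}$, for $c>0$ and finite measures $G,G'$ we have

$$
\hat V_{cG}(x)=c\,\hat V_G(x),\qquad 0\le\hat V_{G+G'}(x)-\hat V_G(x)\le2\int|w|^{-1/2}\,dG'. \tag{2.3}
$$

Our conditions involve the functions

$$
L(h)=\int_{x+h}^\infty\frac{g_0(z)}{z-x}\,dz,\qquad \ell_\pm(y)=L\big(h_\pm(y)\vee\eta(y)\big),
$$

where

$$
h_\pm(y)=\sup\{h>0:b_\pm(h)\le y\},\qquad \eta(y)=\inf\{h>0:\sqrt h\,L(h)\ge y\}.
$$

Here $\sup\emptyset=0$, $\inf\emptyset=\infty$ and $L(\infty)=0$. Informally, $L(h)/n$ is the variance of a slope of width $h$, and $h_\pm(y)$ is the largest width with bias at most $y$. The cutoff $\eta$ accounts for very short intervals containing no data.

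By (1.1), $g_0$ is bounded away from zero just to the right of $x$, so $L(0+)=\infty$. Dominated convergence gives $\sqrt hL(h)\to0$ as $h\downarrow0$. Thus $\eta(y)>0$, and $\eta(y)\to0$ as $y\downarrow0$.

The nonincreasing function $\ell=\ell_+\vee\ell_-$ satisfies $\ell(0+)=\infty$ exactly when $x=0$ or $x\in\operatorname{supp}F_0$. In that case define

$$
\sigma_n=\inf\{y>0:\ell(y)\le ny^2\}.
$$

By monotonicity of $\ell$,

$$
\ell(y\sigma_n)\le n\sigma_n^2\le\ell(\sigma_n/y)\qquad\text{for all }y>1. \tag{2.4}
$$

We have $\sigma_n\to0$, and therefore $n\sigma_n^2\to\infty$. By Helly's theorem, every subsequence has a further subsequence along which

$$
\frac{\ell_\pm(y\sigma_n)}{n\sigma_n^2}\to\lambda_\pm(y)\in[0,\infty]\qquad\text{for all }y>0. \tag{2.5}
$$

Let $\beta_\pm(t)=\inf\{y>0:\lambda_\pm(y)\le t\}$ for $t>0$. These $[0,\infty]$-valued functions are nonincreasing and right-continuous, and $\beta_\pm(1)\le1$ by (2.4). For a path $f$ on $[0,\infty)$, put

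$$
\Psi(f)=\sup_{t>0}\psi_t(f),\qquad \psi_t(f)=\big(f(t)-\beta_+(t)\big)\wedge\inf_{0<s\le t}\big(f(s)+\beta_-(s)\big). \tag{2.6}
$$

We also use the mirror image

$$
\psi^t(f)=\big(f(t)+\beta_-(t)\big)\vee\sup_{0<s\le t}\big(f(s)-\beta_+(s)\big).
$$

**Theorem 2.1 (Limit laws of the IIE and the IIP).** *Suppose that $L$ is slowly varying at $0$, and that $x=0$ or $x\in\operatorname{supp}F_0$. Given the data, let $G_1,\dots,G_k$ be independent posterior draws, or the empirical measures of $k$ independent bootstrap samples of size $n$ from $\mathbb G_n$. Along any subsequence satisfying (2.5),*

$$
\sigma_n^{-1}\big(\hat V_n-V_0,\ \hat V_{G_1}-V_0,\dots,\hat V_{G_k}-V_0\big)(x)\rightsquigarrow\big(\Psi(B),\Psi(B+B_1),\dots,\Psi(B+B_k)\big), \tag{2.7}
$$

*where $B,B_1,\dots,B_k$ are independent standard Brownian motions.*

*Proof.* There are three steps. We first set up a Brownian approximation for the one-sided slopes of a weighted empirical measure. We then insert it into (2.2). Finally we pass to the posterior and the bootstrap by (2.3).

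*Step 1: change of time.* Passing to a further subsequence, assume that $L(\eta(\sigma_n))/(n\sigma_n^2)\to T\le\infty$. By Lemma A.1, $L\circ\eta$ is slowly varying, so $\lambda_\pm\le T$ and $T\ge1$. If $T<\infty$, then $\beta_\pm(T)=0$ and we put $S=T$. If $T=\infty$, let $S$ be any positive number. Choose $\eta_n\to0$ such that

$$
\eta_n/\eta(\sigma_n)\to\infty,\qquad L(\eta_n)\sim Sn\sigma_n^2,\qquad\text{and, if }T<\infty,\quad\tau(\eta_n)=o(\sigma_n), \tag{2.8}
$$

where $\tau(h)=\int_{0<w\le h}w^{-1/2}\,dG_0$.

For $T=\infty$ it suffices to solve $L(\eta_n)=Sn\sigma_n^2$. For $T<\infty$, every fixed multiple of $\eta(\sigma_n)$ has the last two properties by Lemma A.1, and we let the multiple grow slowly. The function $\sqrt hL(h)$ is regularly varying of index $1/2$ and equals $\sigma_n$ at $\eta(\sigma_n)$. Hence $\sqrt{\eta_n}L(\eta_n)/\sigma_n\to\infty$, that is,

$$
n\sqrt{\eta_n}\,\sigma_n\to\infty. \tag{2.9}
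$$

For each $n$, let $\xi_1,\dots,\xi_n\ge0$ be i.i.d. weights, independent of the $(X_i,Z_i)$, with mean one and fourth moment bounded in $n$. We take either $\xi_i\equiv1$ or $\operatorname{Var}\xi_i\to1$. Let $G^\xi=n^{-1}\sum_i\xi_i\delta_{Z_i}$, and let $H^\xi$ be the same sum restricted to $X_i>x$. Define

$$
\begin{aligned}
R_+(h)&=\sigma_n^{-1}\big(G^\xi r_h-V_0(x)\big),& D_+(h)&=\sigma_n^{-1}b_+(h),\\
R_-(h)&=\sigma_n^{-1}\big(G^\xi l_h-V_0(x)\big),& D_-(h)&=\sigma_n^{-1}(G^\xi-H^\xi)l_h\ge0,
\end{aligned}
$$

with $R_-(h)=D_-(h)=\infty$ for $h>x$.

For $h\ge\eta_n$ put $t_n(h)=SL(h)/L(\eta_n)$. Since $L$ is continuous and strictly decreasing where positive, $t_n$ has an inverse $h_n$ on $(0,S]$. With $k_h(z)=w^{-1/2}\mathbf 1\{w>h\}$, set

$$
W_n(t)=\sigma_n^{-1}(G^\xi-G_0)k_{h_n(t)},\qquad W_n(0)=0.
$$

Lemma A.2 shows that $W_n$ has a Brownian limit and relates $R_\pm$ to $W_n$ and $\beta_\pm$.

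*Step 2: isotonization.* Let $\Theta_n=(\hat V_{G^\xi}(x)-V_0(x))/\sigma_n$. We claim that for $0<t<S$, and also for $t=T$ when $T<\infty$,

$$
\psi_t(W_n)-o_P(1)\le\Theta_n\le\psi^t(W_n)+o_P(1). \tag{2.10}
$$

Consider the lower bound for $t<S$. We may assume $\beta_+(t)<\infty$. Take $\delta>0$ with $t+2\delta<S$, and put $v=h_n(t+\delta)$ and $u_n=h_n(t+2\delta)$. Slow variation gives $u_n/v\to0$. Let $\omega_n$ be the modulus of continuity of $W_n$ at $2\delta$. By Lemma A.2(b) and (d), $R_+(v)=O_P(1)$ and

$$
R_+(v)\ge W_n(t)-\beta_+(t)-\omega_n-o_P(1).
$$

Next, uniformly in $u\ge u_n$,

$$
R_-(u)\ge\psi_t(W_n)-\omega_n-o_P(1). \tag{2.11}
$$

If $t_n(u)>t$, this follows from Lemma A.2(b), since $D_-\ge0$ and $W_n(t)\ge\psi_t(W_n)$. Otherwise, fix a finite grid in $(0,t]$ of mesh at most $\delta$ that contains $t$, and let $s$ be its first point with $s\ge t_n(u)$. Then $u\ge h_n(s)$. By Lemma A.2(d), with probability tending to one, $D_-(u)$ exceeds any given constant below $\beta_-(s)$, simultaneously for all such $u$. This gives (2.11); when $\beta_-(s)=\infty$ we also use tightness of $W_n$.

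For $u<u_n$, Lemma A.2(b) and (c) give $uR_-(u)\ge-O_P(u_n)=-o_P(v)$ uniformly. Therefore (2.2) yields

$$
\Theta_n\ge\inf_{0\le u\le x}\frac{uR_-(u)+vR_+(v)}{u+v}\ge\psi_t(W_n)-\omega_n-o_P(1).
$$

Letting $\delta\downarrow0$ proves the lower bound, by asymptotic equicontinuity of $W_n$.

For the upper bound, assume $\beta_-(t)<\infty$ and fix $u=h_n(t+\delta)$, which is eventually at most $x$ by Lemma A.2(d). The same argument applies with the sides and signs exchanged.

For $t=T<\infty$, take $v=\eta_n$ in the lower bound and $u=0$ in the upper bound. Widths above $\eta_n$ are handled by the grid argument, and widths up to $\eta_n$ by the second statement of Lemma A.2(c). This proves (2.10).

By Lemma A.3(a), $\Psi(f)=\sup_t\psi_t(f)=\inf_t\psi^t(f)$ almost surely for $f=B$ and $f=B+B_j$. If $T<\infty$, times $t>T$ can be discarded because $\beta_\pm(T)=0$. By right-continuity in $t$, it is enough to use the rationals in $(0,T)$, together with $T$ if it is finite.

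For a finite set of such times, choose $S$ so that (2.10) applies to all of them. The maximum of the lower bounds and the minimum of the upper bounds converge in law, by Lemma A.2(a) and the continuous mapping theorem. As the finite set increases, both limits tend to $\Psi$ almost surely. This holds jointly for unit weights and $k$ independent sets of weights with variance tending to one. So (2.7) holds with these weighted measures in place of $G_1,\dots,G_k$.

*Step 3: posterior and bootstrap.* A posterior draw can be written as the normalization of $\Gamma+\sum_i\varepsilon_i\delta_{Z_i}$. Here the $\varepsilon_i$ are independent standard exponentials and $\Gamma$ is an independent gamma process with base measure $\alpha$ [6, Chapter 4]. Since $\mathrm Ee^{-\Gamma f}=\exp(-\int\log(1+f)\,d\alpha)$ for $f\ge0$, condition (2.1) gives $\int|w|^{-1/2}d\Gamma<\infty$ almost surely. By (2.3),

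$$
\hat V_G(x)=\big(1+O_P(n^{-1/2})\big)\hat V_{G^\varepsilon}(x)+O_P(n^{-1}). \tag{2.12}
$$

As $n^{-1/2}=o(\sigma_n)$, this proves (2.7) for the posterior.

For the bootstrap, choose $e_n$ with $n^{-1/2}\ll e_n\ll\sigma_n$, and draw resampling indices at the jump times of a unit-rate Poisson process. The counts of the $n$ indices at time $n(1\pm e_n)$ are i.i.d. Poisson with mean $1\pm e_n$. With probability tending to one, they enclose the counts from the first $n$ draws. By (2.3), the bootstrap estimator then lies between two weighted estimators. Rescaling their weights to mean one changes them by $o_P(\sigma_n)$. The lower and upper vectors thus both have the limit (2.7), and so does the vector between them. ∎

We can now state the main result. Write $q_\kappa$ for the $\kappa$-quantile of $\hat V_G(x)$ given the data.

**Theorem 2.2 (BvM for the IIP: characterization).** *Let $F_0$ be arbitrary, let $x\ge0$ satisfy $0<V_0(x)<\infty$, and assume (2.1). The BvM property holds at $x$ if and only if*

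$$
L\text{ and }\ell_+\text{ are slowly varying at }0,\qquad\ell_+(y)\to\infty,\qquad\frac{\ell_-(y)}{\ell_+(y)}\to1\quad\text{as }y\downarrow0. \tag{C}
$$

*Under (C), (1.2) holds with $a_n=\sigma_n$, and for $0<\kappa<1$,*

$$
\sigma_n^{-1}\big(\hat V_n(x)-V_0(x)\big)\rightsquigarrow N(0,1),\qquad \mathrm P\big(V_0(x)\in[q_{\kappa/2},q_{1-\kappa/2}]\big)\to1-\kappa.
$$

*These consequences of (C) also hold when $G$ is the bootstrap empirical measure.*

*Proof.* We use the two-draw criterion (see [2]): (1.2) is equivalent to the unconditional convergence

$$
a_n^{-1}\big(\hat V_{G_1}(x)-\hat V_n(x),\ \hat V_{G_2}(x)-\hat V_n(x)\big)\rightsquigarrow N(0,I_2). \tag{2.13}
$$

Indeed, (2.13) says that the conditional distribution function at each $y$ has mean tending to the normal value $\Phi(y)$ and second moment tending to $\Phi(y)^2$. The other direction is bounded convergence.

*Sufficiency.* Under (C), (2.4) gives (2.5) along the full sequence with $\lambda_\pm\equiv1$. Then $\beta_\pm=\infty$ on $(0,1)$ and $\beta_\pm=0$ on $[1,\infty)$, so $\Psi(f)=f(1)$. Theorem 2.1 gives (2.13) and the asymptotic normality of $\hat V_n(x)$. It follows that $q_\kappa=\hat V_n(x)+\sigma_n\Phi^{-1}(\kappa)+o_P(\sigma_n)$, which gives the coverage. The same proof applies to the bootstrap.

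*Necessity.* Assume (1.2). By Lemma A.4, $L$ is slowly varying. By Lemma A.5, $x=0$ or $x\in\operatorname{supp}F_0$. So Theorem 2.1 applies.

Take any subsequence along which (2.5) holds and $a_n/\sigma_n\to a\in[0,\infty]$. Comparing (2.7) with (2.13) shows that $a<\infty$ and that the two variables $\Psi(B+B_j)-\Psi(B)$, $j=1,2$, have joint law $N(0,a^2I_2)$. They are i.i.d. given $B$, and their product has mean zero. Hence

$$
\mathrm E\big[\Psi(B+B_1)\mid B\big]=\Psi(B)\quad\text{a.s.} \tag{2.14}
$$

By Lemma A.3(b), this forces $\lambda_\pm\equiv1$. Since every subsequence has a further subsequence of this kind, $\ell_\pm(y\sigma_n)\sim n\sigma_n^2$ along the full sequence, for every $y>0$.

The sequence $\sigma_n$ is nonincreasing, while $\sqrt n\sigma_n=\inf\{u:\ell(u/\sqrt n)\le u^2\}$ is nondecreasing. So $\sigma_{n+1}/\sigma_n\to1$. For small $y$, choose $n$ with $\sigma_{n+1}<y\le\sigma_n$. Monotonicity of $\ell_\pm$ gives $\ell_\pm(cy)\sim n\sigma_n^2\to\infty$ for each $c>0$, which is the rest of (C). ∎

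Condition (C) is easy to check when there are one-sided smoothness exponents.

**Corollary 2.3 (One-sided exponents).** *Suppose that $g_0(x)<\infty$ and that $\log b_\pm(h)/\log h\to\gamma_\pm\in[0,\infty]$ as $h\downarrow0$, with $\gamma_+$ and $\gamma_-$ not both infinite. Here $\gamma_-=0$ if $x=0$, and $\gamma_\pm=\infty$ if $b_\pm$ vanishes near zero. Put $s_\pm=1\wedge(2\gamma_\pm)^{-1}$. Then (2.7) holds along the full sequence, with $\sigma_n$ replaced by $\sqrt{g_0(x)\log n/n}$ and $\Psi(f)$ replaced by*

$$
\max_{s_+\le s\le s_-}f(s)\quad\text{if }s_+\le s_-,\qquad\qquad\min_{s_-\le s\le s_+}f(s)\quad\text{if }s_-\le s_+.
$$

*The BvM property holds if and only if $s_+=s_-$.*

*Proof.* Let $p(h)=G_0(x,x+h]$. By (1.1) and integration by parts,

$$
p(h)=\frac2\pi\int_{a>0}\big(\sqrt a-\sqrt{(a-h)_+}\big)\,\mu(x+da),\qquad L(h)=\int_h^\infty\frac{p(w)}{w^2}\,dw-\frac{p(h)}h. \tag{2.15}
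$$

The first integrand is at most $h/\sqrt a$, so $p(h)/h\to g_0(x)$ by dominated convergence. Thus $L(h)\sim g_0(x)\log(1/h)$ and $\eta(y)=y^{2+o(1)}$.

Since $\log h_\pm(y)/\log y\to1/\gamma_\pm$, we get $\ell_\pm(y)=(2s_\pm g_0(x)+o(1))\log(1/y)$. With $s=s_+\vee s_->0$, it follows that $n\sigma_n^2\sim s\,g_0(x)\log n$ and $\lambda_\pm\equiv s_\pm/s$. Now evaluate (2.6), use Brownian scaling, and apply Theorem 2.2. ∎

**Corollary 2.4 (Power laws).** *Let $b_+(h)\sim Kh^\gamma$ and, if $x>0$, $b_-(h)\sim K'h^\gamma$, where $K,K',\gamma>0$.*

*(a) If $\gamma>1/2$ and $x>0$, then (C) holds and $\sigma_n^2\sim\dfrac{g_0(x)}{2\gamma}\dfrac{\log n}n$.*

*(b) If $\gamma=1/2$ and $x\ge0$, then (C) holds and $\sigma_n^2\sim\dfrac{3K}{8\pi}\dfrac{(\log n)^2}n$.*

*(c) If $\gamma<1/2$, or if $\gamma>1/2$ and $x=0$, then the BvM property fails.*

*Proof.* Since $hb_+(h)=\int_0^h\mu(x,x+a]\,da$, the monotone density theorem gives $\mu(x,x+h]\sim(1+\gamma)Kh^\gamma$. For $\gamma>1/2$ this implies $g_0(x)<\infty$, and Corollary 2.3 covers both $x>0$ and $x=0$.

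For $\gamma<1/2$, $L$ cannot be slowly varying, since Lemma A.1 would give $b_+(h)=o(\sqrt hL(h))$.

For $\gamma=1/2$, use $|2(\sqrt a-\sqrt{a-h})-ha^{-1/2}|\le h^2a^{-3/2}$, valid for $a>h$, in (2.15). This gives

$$
p(h)=\frac h\pi\int_{a>h}\frac{\mu(x+da)}{\sqrt a}+O(h)\sim\frac{3K}{4\pi}\,h\log\frac1h,\qquad L(h)\sim\frac{3K}{8\pi}\log^2\frac1h.
$$

Because $h_\pm(y)\vee\eta(y)=y^{2+o(1)}$, both $\ell_\pm(y)$ are asymptotic to $\frac{3K}{2\pi}\log^2(1/y)$. This proves (b). ∎

The results transfer to $F_0$. As in [9], put

$$
\hat F_G(x)=1-\frac2\pi\sqrt x\,\hat V_G(x)-\frac1\pi\int_x^\infty\frac{\hat V_G(s)}{\sqrt s}\,ds,
$$

so that $\hat F_{G_0}=F_0$, and let $\hat F_n=\hat F_{\mathbb G_n}$.

**Corollary 2.5 (BvM and bootstrap for $F_0$).** *Let $x>0$. Assume (C), $\mathrm EZ_1<\infty$ and $\int\log(1+z)\,d\alpha(z)<\infty$. Then the consequences of (C) in Theorem 2.2 hold for $\hat F_G(x)$, $\hat F_n(x)$ and $F_0(x)$, with $\frac2\pi\sqrt x\,\sigma_n$ in place of $\sigma_n$.*

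*Proof.* We argue as in [16]. By Marshall's lemma, the LCM of $U_G$ is within $\|U_G-U_0\|_\infty$ of $U_0$. Integration by parts then gives

$$
\Big|\hat F_G(x)-F_0(x)+\frac2\pi\sqrt x\big(\hat V_G(x)-V_0(x)\big)\Big|\le\frac{2}{\pi\sqrt x}\,\|U_G-U_0\|_\infty.
$$

The right side is $O_P(n^{-1/2})=o_P(\sigma_n)$, by (A.1) with envelope $2\sqrt z$. For the bootstrap, apply (A.1) conditionally on the data. For the posterior, use the representation in Step 3, where now $\int\sqrt z\,d\Gamma<\infty$ almost surely. ∎

## 3. Examples and Discussion about Uncertainty Quantification

**Infinitely flat points.** Let $x>0$ and $\log b_\pm(h)\sim-h^{-a}$ with $a>0$. Then $g_0(x)<\infty$ and $h_\pm(y)\sim(\log(1/y))^{-1/a}$, so $\ell_\pm(y)\sim a^{-1}g_0(x)\log\log(1/y)$. Condition (C) holds, with

$$
\sigma_n^2\sim\frac{g_0(x)}a\,\frac{\log\log n}n.
$$

The IIP therefore adapts its rate, as well as its variance, to the local behaviour of $V_0$.

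**The origin.** Let $x=0$ and $b_+(h)\sim Kh^\gamma$ with $\gamma>1/2$. Corollary 2.3 gives

$$
\sqrt{\frac n{\log n}}\big(\hat V_n(0)-V_0(0)\big)\rightsquigarrow\sqrt{g_0(0)}\max_{1/(2\gamma)\le s\le1}B(s).
$$

This differs from the limit $N(0,g_0(0)/(2\gamma))$ stated in [7] for the IIE and in [9] for the centred IIP.

For the IIE, the discrepancy can be checked directly. By (2.2),

$$
\hat V_n(0)\ge\lim_{v\downarrow0}\mathbb G_nr_v=\frac1n\sum_{i=1}^nZ_i^{-1/2}=:V_n(0).
$$

The naive estimator $V_n(0)$ has the limit $N(0,g_0(0))$ at this rate [12], and a centred normal law with smaller variance cannot dominate that limit stochastically. In the earlier proofs, the event that the localized argmax is at most zero is not a continuity set when $x=0$, because the limiting argmax has an atom there. For $x>0$ the earlier normal limits for $\hat V_n(x)$ and $\hat V_G(x)$ agree with Corollary 2.4(a).

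#### Discussion about Uncertainty Quantification

Asymmetry can destroy the coverage of credible intervals completely.

**Proposition 3.1.** *In the setting of Corollary 2.3, let $\rho=(s_+\wedge s_-)/(s_+\vee s_-)$. Then*

$$
\limsup_{n\to\infty}\mathrm P\big(V_0(x)\in[q_{\kappa/2},q_{1-\kappa/2}]\big)\le\frac2{\pi\kappa}\arcsin\sqrt\rho.
$$

*Proof.* Suppose $s_+\le s_-$. Coverage requires that $\{\hat V_G(x)\le V_0(x)\}$ have posterior probability at least $\kappa/2$. By Corollary 2.3 and the arcsine law, the mean of this posterior probability has limit superior at most

$$
\mathrm P\Big(\max_{\rho\le s\le1}B(s)\le0\Big)=\frac1\pi\arcsin\sqrt\rho.
$$

Apply Markov's inequality. The other case is symmetric. ∎

For example, if the sphere sizes are bounded away from zero, then $\rho=0$ at $x=0$. Every equal-tailed credible interval for $V_0(0)$ then has coverage tending to zero. This matters in materials science, where the size distribution of interest is $1-V_0(\cdot)/V_0(0)$.

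A normal limit at the origin can be recovered from a single slope, with its width chosen in the spirit of Lepski [14]. Put

$$
\tilde h=\inf\Big\{h>0:\mathbb G_nr_h\le V_n(0)-\frac{\log n}{\sqrt n}\Big\}\wedge1,\qquad\hat h=\frac{\tilde h}{\log n},\qquad\check V_G=\frac{U_G(\hat h)}{\hat h}.
$$

This construction uses neither $\gamma$ nor $K$.

**Proposition 3.2 (BvM at the origin).** *Let $x=0$ and $b_+(h)\sim Kh^\gamma$ with $K>0$ and $\gamma>1/2$. Then $\sqrt{n/\log n}\,(\check V_{\mathbb G_n}-V_0(0))\rightsquigarrow N(0,g_0(0)/(2\gamma))$. The posterior law of $\sqrt{n/\log n}\,(\check V_G-\check V_{\mathbb G_n})$ has the same limit, in probability.*

*Proof.* Here $S=T=1$ and $n\sigma_n^2\sim g_0(0)\log n$. By Lemma A.2, uniformly in $h>0$,

$$
\mathbb G_nr_h=V_0(0)-b_+(h)+O_P(\sigma_n).
$$

By continuity in $h$, it follows that $b_+(\tilde h)=(1+o_P(1))\log n/\sqrt n$. Hence

$$
b_+(\hat h)=O_P\big((\log n)^{1-\gamma}/\sqrt n\big)=o_P(\sigma_n),\qquad L(\hat h)/L(\eta_n)\xrightarrow{P}1/(2\gamma)<1.
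$$

Lemma A.2(a) and (b) give $R_+(\hat h)=W_n(1/(2\gamma))+o_P(1)$, for unit and for exponential weights. The prior and the normalization are negligible as in (2.12). The two-draw criterion completes the proof. ∎

## 4. Conclusion

Condition (C) characterizes the pointwise BvM property of the isotonized posterior. Under it, credible intervals and bootstrap intervals have correct asymptotic coverage without knowledge of the rate. Under a power law at an interior point, the exact range is $\gamma\ge1/2$.

Our necessity result concerns (1.2), that is, centring at the IIE with a deterministic scale. We do not prove minimax lower bounds for the new rates. The other question raised in [9], a BvM theorem for a Dirichlet prior on $F_0$ itself, is not addressed here.

## Appendix A. Complementary results

We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions [1, Chapter 1]. We also use the following maximal inequality [18, Theorem 2.14.1]. If $\mathbb P_n$ is the empirical measure of a sample from $P$, and $\mathcal F$ is a suitably measurable VC-subgraph class with envelope $F$, then for $q\ge1$,

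$$
\mathrm E\sup_{f\in\mathcal F}|(\mathbb P_n-P)f|^q\lesssim n^{-q/2}\,\mathrm E(\mathbb P_nF^2)^{q/2}. \tag{A.1}
$$

The constant depends only on $q$ and the VC index. All classes in this paper are pointwise separable semialgebraic families multiplied by a fixed function. They therefore have bounded VC index ([17] and [18, Lemma 2.6.18]).

Let $H=\mathrm P(Z_1\in\cdot\,,X_1>x)$. It agrees with $G_0$ on $(x,\infty)$. Applying (1.1) to the restriction of $\mu$ to $(x,\infty)$ gives

$$
Hl_h=V_0(x),\qquad(G_0-H)l_h=b_-(h)\qquad(0<h\le x), \tag{A.2}
$$

while $G_0r_h=V_0(x)-b_+(h)$ for all $h>0$. For $w>h$, direct calculation gives

$$
r_h-w^{-1/2}=\frac{h\,w^{-1/2}}{(\sqrt w+\sqrt{w-h})^2},\qquad w^{-1/2}-l_h=\frac{h\,w^{-1/2}}{(\sqrt w+\sqrt{w+h})^2}. \tag{A.3}
$$

The second identity holds for all $w>0$. Both expressions decrease in $w$, increase in $h$, and are at most $hw^{-3/2}$. Finally, put $m(h)=H[x-h,x+h]$.

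**Lemma A.1.** *For all $h>0$,*

$$
b_+(h)\le\tau(h),\qquad m(h)\le3\sqrt h\,\tau(h),\qquad\sum_{j\ge0}\frac{m(2^jh)}{2^jh}\le12\Big(L(h)+\frac{\tau(h)}{\sqrt h}\Big).
$$

*If $L$ is slowly varying, then $\tau(h)=o(\sqrt hL(h))$, $\eta$ is regularly varying of index $2$, and $L\circ\eta$ is slowly varying.*

*Proof.* Since $V_0(x+h)\ge G_0k_h$, we have $b_+(h)\le\mu(x,x+h]\le\tau(h)$. Clearly $p(h)\le\sqrt h\tau(h)$. Splitting at $a=h$ and using concavity of the square root and (2.15),

$$
H[x-h,x]\le\frac2\pi\int_{a>0}\big(\sqrt{a+h}-\sqrt a\big)\,\mu(x+da)\le\sqrt h\,\mu(x,x+h]+p(h).
$$

This gives the bound on $m$. Summing a geometric series under the integral,

$$
\sum_{j\ge0}\frac{\tau(2^jh)}{\sqrt{2^jh}}\le4\int_{w>0}w^{-1/2}(w\vee h)^{-1/2}\,dG_0=4\Big(L(h)+\frac{\tau(h)}{\sqrt h}\Big).
$$

If $L$ is slowly varying, Karamata's theorem gives

$$
\tau(h)=\frac12\int_0^hw^{-1/2}L(w)\,dw-\sqrt hL(h)=o\big(\sqrt hL(h)\big).
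$$

The remaining statements hold because $\eta$ inverts a regularly varying function of index $1/2$. ∎

**Lemma A.2.** *In the setting of Step 1 of the proof of Theorem 2.1, the following hold.*

*(a) For unit weights and $k$ independent sets of weights with variance tending to one, the processes $W_n$ converge jointly in $\ell^\infty[0,S]$ to $B,B+B_1,\dots,B+B_k$.*

*(b) Uniformly in $h\ge\eta_n$, $R_\pm(h)=W_n(t_n(h))\mp D_\pm(h)+o_P(1)$.*

*(c) $\sup_{h\le\eta_n}h\,(\pm R_\pm(h))_+=O_P(\eta_n)$. If $T<\infty$, then uniformly in $h\le\eta_n$, $R_+(h)=W_n(T)+o_P(1)$ and $R_-(h)\ge W_n(T)-o_P(1)$.*

*(d) Let $0<s\le S$. If $y<\beta_\pm(s)$, then $\mathrm P(\inf_{h\ge h_n(s)}D_\pm(h)\ge y)\to1$. If $y>\beta_\pm(s)$ and $s<s'\le S$, then $\mathrm P(D_\pm(h_n(s'))\le y)\to1$.*

*Proof.* (a) The process $W_n$ is the empirical process indexed by $f_{n,t}=\xi k_{h_n(t)}/(\sqrt n\sigma_n)$, with envelope $f_{n,S}$. We have $\mathrm E(f_{n,t}-f_{n,s})^2\lesssim|t-s|$ and $\mathrm Ef_{n,S}^2=O(1)$. By (2.9),

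$$
n^{-1}\mathrm Ef_{n,S}^4\lesssim\frac{L(\eta_n)}{\eta_nn^3\sigma_n^4}\to0,
$$

which implies the Lindeberg condition. For two sets of weights $\xi,\xi'$, possibly equal, the covariance is $\mathrm E[\xi\xi']\,(s\wedge t)+o(1)$, because $n\sigma_n^2\to\infty$. Together with the VC property, these are the conditions of the central limit theorem for classes changing with $n$ [18, Theorem 2.11.22].

(b) Let $\Delta(h)$ be the supremum of $|(H^\xi-H)(I)|$ over intervals $I\subset[x-h,x+h]$, and let $\Delta^*=\sup_{h\ge\eta_n}\Delta(h)/\sqrt h$. By (A.1),

$$
\mathrm E\Delta(h)^4\lesssim m(h)^2/n^2+m(h)/n^3.
$$

Put $\rho_j=m(2^j\eta_n)/(2^j\eta_n)$. Lemma A.1 gives $\sum_j\rho_j=O(L(\eta_n))$. It also gives $\max_j\rho_j=o(L(\eta_n))$, since $m(h)/h$ is $o(L(h))$ at zero and bounded away from zero values of $h$. Therefore, by (2.8) and (2.9),

$$
\mathrm E(\Delta^*)^4\lesssim\sum_j\Big(\frac{\rho_j^2}{n^2}+\frac{\rho_j}{\eta_nn^3}\Big)=o(\sigma_n^4).
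$$

Let $e$ be either $r_h-k_h$ or $l_h-k_h$. It vanishes for $w<-h$. On $|w|\le h$ it is nonnegative, unimodal and at most $2/\sqrt h$. On $w>h$ it has constant sign, and $|e|$ is decreasing and at most $hw^{-3/2}$, by (A.3). Writing each piece as an integral of the indicators of its level sets, we get for $h\ge\eta_n$

$$
|(H^\xi-H)e|\le\frac{2\Delta(h)}{\sqrt h}+\frac1{\sqrt h}\int_0^1\Delta(hy^{-2/3})\,dy\le4\Delta^*=o_P(\sigma_n).
$$

With (A.2), this proves (b).

(c) We have $\sigma_nR_+(h)\le(H^\xi-H)r_h$ and $\sigma_nR_-(h)\ge(H^\xi-H)l_h$. The classes $\{hr_h:h\le\eta_n\}$ and $\{hl_h:h\le\eta_n\}$ have envelopes $\eta_nr_{\eta_n}$ and $\eta_nl_{\eta_n}$. Their second moments under $H$ are at most

$$
4\eta_n^2\big(L(\eta_n)+m(\eta_n)/\eta_n\big)=O(\eta_n^2n\sigma_n^2).
$$

So (A.1) gives the first statement.

For the second, put

$$
\zeta_n=2\int_{0<w\le\eta_n}w^{-1/2}\,dG^\xi+2\eta_n^{-1/2}H^\xi[x-\eta_n,x+\eta_n].
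$$

Then $\mathrm E\zeta_n\le8\tau(\eta_n)=o(\sigma_n)$. For $h\le\eta_n$, the monotonicity in (A.3) gives

$$
G^\xi k_{\eta_n}\le G^\xi r_h\le G^\xi r_{\eta_n}+\zeta_n,\qquad G^\xi l_h\ge H^\xi l_{\eta_n}-\zeta_n.
$$

Apply (b) at $\eta_n$, together with $G_0k_{\eta_n}=V_0(x)-\tau(\eta_n)$ and $b_+(\eta_n)\le\tau(\eta_n)$.

(d) Let $0<y<y'<\beta_\pm(s)$. Then $\lambda_\pm(y')>s$, so eventually $\ell_\pm(y'\sigma_n)>L(h_n(s))$. This implies $h_n(s)>h_\pm(y'\sigma_n)$, and hence $b_\pm(h_n(s))>y'\sigma_n$.

Now let $y>y'>\beta_\pm(s)$. Then $\lambda_\pm(y')\le s<s'$, so eventually $h_n(s')<h_\pm(y'\sigma_n)\vee\eta(y'\sigma_n)$. Since $h_n(s')\ge\eta_n\gg\eta(y'\sigma_n)$, we get $b_\pm(h_n(s'))\le y'\sigma_n$. This proves both statements for $D_+$.

For $h\le x$, the variable $\sigma_nD_-(h)$ has mean $b_-(h)$. Its variance is $O(b_-(h)/(n\sqrt h))$, because $l_h\le2/\sqrt h$. Chebyshev's inequality and (2.9) give the second statement.

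For the first, take $q>1$ with $y'/q^2>y$, and put $u_j=q^jh_n(s)$. Then

$$
\sum_{j\ge0:\,u_j\le x}\mathrm P\big(\sigma_nD_-(u_j)<b_-(u_j)/q\big)\lesssim\sum_{j\ge0}\frac1{n\sqrt{u_j}\,\sigma_n}\to0.
$$

Since $hD_-(h)$ is nondecreasing, outside these events we have $D_-(h)\ge y'/q^2$ for all $h\ge h_n(s)$. ∎

**Lemma A.3.** *Let $\mathcal C$ be the space of continuous paths on $[0,\infty)$ starting at zero, with locally uniform convergence. Let $\mathcal U\subset\mathcal C$ be the set of unbounded paths.*

*(a) For $f\in\mathcal C$, $|\Psi(f)|\le1+\max_{[0,1]}|f|$. For $f\in\mathcal U$, $\Psi(f)=\inf_{t>0}\psi^t(f)$, and $\Psi$ is continuous at $f$.*

*(b) If (2.14) holds, then $\lambda_+\equiv\lambda_-\equiv1$.*

*Proof.* (a) If $t\le t'$, then $\psi_t\le f(t)-\beta_+(t)\le\psi^{t'}$. If $t\ge t'$, then $\psi_t\le f(t')+\beta_-(t')\le\psi^{t'}$. Thus $\psi_1\le\Psi\le\inf_t\psi^t\le\psi^1$, which gives the bound.

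Let $f\in\mathcal U$ and $c\in\mathbb R$. Consider the times $t>0$ at which $f(t)-\beta_+(t)>c$ or $f(t)+\beta_-(t)<c$. Such times exist because $\beta_\pm\le1$ on $[1,\infty)$. Let $\theta$ be their infimum, and take such times $t_i\to\theta$, all of one type.

For the first type, $f+\beta_-\ge c$ on $(0,\theta)$, and $f\ge c-o(1)$ on $[\theta,t_i]$ by continuity. So $\Psi(f)\ge c$. The second type similarly gives $\inf_t\psi^t(f)\le c$. Hence no $c$ lies strictly between $\Psi(f)$ and $\inf_t\psi^t(f)$, and the two are equal. Continuity at $f$ follows, because $\Psi$ is lower semicontinuous and $\inf_t\psi^t$ is upper semicontinuous.

(b) For every $f\in\mathcal C$, $f+B\in\mathcal U$ almost surely. By (a) and dominated convergence, $f\mapsto\mathrm E\Psi(f+B)$ is continuous. Wiener measure has full support, so (2.14) extends to $\mathrm E\Psi(f+B)=\Psi(f)$ for all $f\in\mathcal U$. Iterating gives $\mathrm E\Psi(f+\sqrt iB)=\Psi(f)$ for all integers $i\ge1$.

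Let $\chi$ be smooth with compact support in $(0,\infty)$, and put $J(f)=\Psi(f+\chi)-\Psi(f)$. Then $|J|\le\|\chi\|_\infty$. By the Cameron–Martin formula, the total variation distance between the laws of $\sqrt iB$ and $\sqrt iB-\chi$ tends to zero. Hence, for $f\in\mathcal U$,

$$
J(f)-J(f-\chi)=\mathrm EJ(f+\sqrt iB)-\mathrm EJ(f-\chi+\sqrt iB)\to0.
$$

So $j\mapsto\Psi(f+j\chi)$ is affine on $\mathbb Z$. In particular, it is constant whenever it is bounded on one side.

Let $t_\pm=\inf\{t>0:\beta_\pm(t)<\infty\}\le1$. Suppose $t_+<t_-$, and take $\chi\ge0$ supported in $(t_+,t_-)$ with $\chi(t_0)=1$ for some $t_0$. Then $\psi_1(f+j\chi)$ is finite and does not depend on $j$, so $\Psi(f+j\chi)$ is constant in $j$. But $\psi_{t_0}(f+j\chi)\to\infty$ as $j\to\infty$, a contradiction. The case $t_-<t_+$ is excluded in the same way, using $\psi^t$. Write $t_*=t_+=t_-$.

Let $t_0>t_*$. Take $\chi\ge0$ supported in $(t_*,\infty)$ with $\chi(t_0)=1$, and take $f\in\mathcal U$ vanishing on $[0,t_0]$. For $t$ between $t_*$ and the support of $\chi$, $\psi_t(f+j\chi)$ is finite and independent of $j$. So $\Psi(f+j\chi)$ is again constant. For large $j$,

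$$
\beta_-(t_0)\le\psi_{t_0}(f+j\chi)\le\Psi(f)\le\psi^{t_0}(f-j\chi)\le-\beta_+(t_0).
$$

Thus $\beta_\pm=0$ on $(t_*,\infty)$ and $\beta_\pm=\infty$ on $(0,t_*)$, which means $\lambda_\pm\equiv t_*$. By (2.4), $t_*=1$. ∎

**Lemma A.4.** *If $L$ is not slowly varying at $0$, the BvM property fails.*

*Proof.* We find sample sizes at which a fixed number of observations near $x$ shifts the IIE appreciably. The posterior gives these observations almost no weight with positive probability, and this is incompatible with a Gaussian lower tail.

*Step 1: choice of scale.* Recall that $p(h)=G_0(x,x+h]$. Since $L$ is monotone and $L(h/2)-L(h)\le2p(h)/h$, there are $C\ge2$ and arbitrarily small $h$ with $hL(h)\le Cp(h)$. If such an $h$ has $p(h/4)>p(h)/2$, then

$$
\tfrac h4L(h/4)\le\tfrac h4L(h)+p(h)-p(h/4)\le Cp(h/4),
$$

and we may replace $h$ by $h/4$. This cannot go on forever, because $p(h)\le\sqrt h\tau(h)=o(\sqrt h)$. So there is a sequence $h\to0$ along which, writing $p=p(h)$,

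$$
hL(h)\le Cp,\qquad p(h/4)\le p/2.
$$

All limits below are along this sequence, and constants in $\lesssim$ depend only on $C$. Put

$$
v=2e^{2C+1}h,\qquad d=p/\sqrt h,\qquad b=b_+(v),\qquad c=V_0(x)-b=G_0r_v,
$$

and let $I=(x,x+v]$ and $I'=(x+h/4,x+h]$.

The part of $g_0$ in (1.1) that comes from $s>x+v/2$ is nondecreasing on $(x,x+v/2)$. If it gave mass at least $p/2$ to $(x,x+h]$, then $L(h)\ge(2C+1)p/(2h)$, which is impossible. The remaining part gives mass at most $\frac2\pi\sqrt h\,\mu(x,x+v/2]$. Hence

$$
b\ge\tfrac12\mu(x,x+v/2]\ge\pi d/8\ge d/3.
$$

Also $G_0(I)\le p+vL(h)\lesssim p$ and $\sqrt vL(v)\lesssim d$. With (A.3), these give

$$
|G_0k_v-c|\lesssim d,\qquad\tau(v)=V_0(x)-G_0k_v\lesssim b. \tag{A.4}
$$

Let $n=\lceil\nu/p\rceil$, where $\nu$ is a large constant. Then $d\to0$ and $nd^2\ge\nu L(h)/C\to\infty$.

*Step 2: the effect of $j$ observations.* Let $Z_1,\dots,Z_n$ now be a sample from $Q=G_0(\cdot\mid I^c)$, with their latent variables $X_i$. Let $Z_1',\dots,Z_j'$ be an independent sample from $G_0(\cdot\mid I')$. Take weights $\xi_i,\xi_i'$ that are all equal to one, or all independent standard exponential.

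Put $Q^\xi=n^{-1}\sum_i\xi_i\delta_{Z_i}$. Let $A_0^\xi$ and $A_j^\xi$ be the values of (2.2) at $Q^\xi$ and at $Q^\xi+n^{-1}\sum_i\xi_i'\delta_{Z_i'}$, respectively. By (2.3),

$$
0\le A_j^\xi-A_0^\xi\le\frac{4d}\nu\sum_{i\le j}\xi_i'. \tag{A.5}
$$

We claim that if first $\nu$ and then $j$ are fixed large enough, then eventually

$$
\mathrm P\big(A_0^\xi\le c+d/12,\ \ A_j^\xi\ge c+d/6\big)\ge0.9. \tag{A.6}
$$

As $Q^\xi(I)=0$, $Q^\xi r_{v'}$ is nondecreasing in $v'\le v$. Thus $A_0^\xi\le\sup_{v'\ge v}Q^\xi r_{v'}$. Each of these slopes has mean at most $c+O(1/n)$. By (A.1), their largest deviation from the mean has expectation $\lesssim\sqrt{L(v)/n}\lesssim d/\sqrt\nu$. For large $\nu$, the first inequality in (A.6) therefore has probability at least $0.97$.

For the second inequality, fix $C'\ge1$, depending only on $C$, with $2G_0(I)/\sqrt{C'v}\le b/4$. For $C'v\le u\le x$, the part of $Q^\xi l_u$ that comes from $X_i>x$ has mean at least $V_0(x)-b/4$, by (A.2). These functions $l_u$ have the envelope $2(|w|\vee v)^{-1/2}$. By Lemma A.1 and (A.4), its second moment under $H$ is

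$$
\lesssim\sum_{i\ge0}\frac{m(2^iv)}{2^iv}\lesssim L(v)+\frac{\tau(v)}{\sqrt v}\lesssim\frac b{\sqrt h}.
$$

By (A.1), the largest deviation has expectation $\lesssim\sqrt{bd/\nu}\lesssim b/\sqrt\nu$. So for large $\nu$, with probability at least $0.97$,

$$
Q^\xi l_u\ge V_0(x)-b/2\ge c+d/6\qquad\text{for all }u\in[C'v,x].
$$

For $u<C'v$, both $Q^\xi l_u$ and $Q^\xi r_v$ are at least $Q^\xi(l_{C'v}\mathbf 1\{w>v\})$. This is at least $c-O_P(d)$, by (A.3), (A.4) and Chebyshev's inequality. On the event just described we thus have, uniformly in $0\le u\le x$,

$$
(u+v)\big(Q^\xi\phi_{u,v}-c-d/6\big)\ge-O_P(hd),
$$

with a bound that does not involve $j$. The added observations increase the left side by at least

$$
\frac{\sqrt h}n\sum_{i\le j}\xi_i'\sim\frac{hd}\nu\sum_{i\le j}\xi_i'.
$$

Taking $j$ large and using (2.2) proves (A.6).

*Step 3: comparison of tails.* Suppose (1.2) holds. We have $nG_0(I)=O(1)$ and $nG_0(I')\ge\nu/2$. So, for a sample from $G_0$, each of the following two events has probability bounded away from zero: no observation lies in $I$; exactly $j$ observations lie in $I$, all of them in $I'$. Hence (1.2) also holds for each of the samples

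$$
(Z_1,\dots,Z_n),\qquad(Z_1,\dots,Z_{n-j},Z_1',\dots,Z_j').
$$

Let $M_0$ and $M_j$ denote $\hat V_G(x)-\hat V_n(x)$ for these two samples, with the posterior draws built from the weights $\varepsilon_i,\varepsilon_i'$. By (2.3), deleting $j$ of the $Z_i$ has an effect $O_P(1/n)$. With (2.12), this gives

$$
M_0=A_0^\varepsilon-A_0^1+o_P(d),\qquad M_j=A_j^\varepsilon-A_j^1+o_P(d).
$$

By (A.5) and (A.6), $|M_0|/d$ is bounded by a constant with probability at least $0.7$. Since $M_0/a_n\rightsquigarrow N(0,1)$, it follows that $a_n\le C''d$ for some constant $C''$.

The event $\{A_j^1-A_0^1\ge d/12\}$ depends only on the samples and has probability at least $0.9$. The event $\{\sum_{i\le j}\varepsilon_i'\le\nu/100\}$ has a fixed probability $\pi_0>0$, and is independent of the samples and $M_0$ jointly. On their intersection, (A.5) gives $M_j\le M_0-d/25$, apart from an event of vanishing probability. Given both samples, $M_0/a_n$ is asymptotically standard normal. Therefore

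$$
\Phi\Big(-y-\frac1{25C''}\Big)\ge0.9\,\pi_0\,\Phi(-y)\qquad\text{for all }y.
$$

This is false for large $y$. ∎

**Lemma A.5.** *If $x>0$ and $x\notin\operatorname{supp}F_0$, the BvM property fails.*

*Proof.* Let $I$ be the maximal interval around $x$ on which $U_0$ is affine. It is compact, and $x$ is an interior point. Let $\Xi(f)$ be the left derivative at $x$ of the LCM of $f$ on $I$. On $C(I)$, the functional $\Xi$ is positively homogeneous and upper semicontinuous, and $|\Xi(f)|\lesssim\|f\|_\infty$. We first extend to the posterior the limit found for the IIE in [7].

For $t$ in a compact set, the functions $z\mapsto2\sqrt z-2\sqrt{(z-t)_+}$ form a bounded VC class. Let $\mathbb W(t)$ be the $G_0$-Brownian bridge indexed by them, and let $\mathbb W_1,\mathbb W_2$ be independent copies. Donsker's theorem and the gamma representation give, locally uniformly,

$$
\sqrt n\,\big(U_{\mathbb G_n}-U_0,\ U_{G_1}-U_0,\ U_{G_2}-U_0\big)\rightsquigarrow(\mathbb W,\ \mathbb W+\mathbb W_1,\ \mathbb W+\mathbb W_2).
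$$

Almost surely, the LCM of $\mathbb W$ on $I$ has no kink at $x$. Indeed, a kink would give a rational $a$ such that, for all small $h$,

$$
\frac{\mathbb W(x+h)-\mathbb W(x)}h\le a\le\frac{\mathbb W(x)-\mathbb W(x-h)}h.
$$

The left side is normal with variance $\operatorname{Var}r_h(Z_1)\to\infty$. The difference of the two sides has bounded variance, by (A.3) and because $g_0$ is bounded near $x$. So the probability of these inequalities tends to zero as $h\downarrow0$.

By the switch relation, $\sqrt n(\hat V_G(x)-V_0(x))\le a$ if and only if the smallest maximizer of

$$
\sqrt n(U_G-U_0)(t)-at+\sqrt n\big\{U_0(t)-U_0(x)-V_0(x)(t-x)\big\}
$$

is at most $x$. The maximizers stay in a fixed compact set, since $0\le U_G(t)\le2\sqrt t$. The term in braces vanishes on $I$ and is negative elsewhere. Thus, if $\sqrt n(U_G-U_0)\to f$ locally uniformly, the maximizers accumulate at maximizers of $f(t)-at$ over $I$. When there is no kink, these lie strictly to the left of $x$ for $a>\Xi(f)$ and strictly to the right for $a<\Xi(f)$. Consequently (2.7) holds for two posterior draws, with $n^{-1/2},\Xi,\mathbb W$ in place of $\sigma_n,\Psi,B$.

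Suppose the BvM property holds. The argument for (2.14), with homogeneity, gives

$$
\mathrm E\Big[\Xi\Big(\frac{\mathbb W+\mathbb W_1}{\sqrt2}\Big)\,\Big|\,\mathbb W\Big]=\frac{\Xi(\mathbb W)}{\sqrt2}.
$$

By Mehler's formula, the operator on the left multiplies the $i$th Wiener chaos by $2^{-i/2}$. So $\Xi(\mathbb W)$ lies in the first chaos, and $\Xi(\mathbb W)+\Xi(-\mathbb W)=0$ almost surely.

Take disjoint nondegenerate compact intervals $I_1,I_2\subset(\min I,x)$, with $I_1$ to the left of $I_2$. Put $\chi=\mathbf 1_{I_2}/G_0(I_2)-\mathbf 1_{I_1}/G_0(I_1)$ and

$$
f_0(t)=\operatorname{Cov}\Big(\chi(Z_1),\ 2\sqrt{Z_1}-2\sqrt{(Z_1-t)_+}\Big).
$$

This path belongs to the Cameron–Martin space of $\mathbb W$, and hence to its support. It is constant for $t\ge\max I_2$ and takes a different value at $\min I_2$. Thus $\Xi(f_0)\le0$ and $\Xi(-f_0)\le0$, and at least one of these inequalities is strict. By upper semicontinuity, $\Xi(\mathbb W)+\Xi(-\mathbb W)<0$ with positive probability, a contradiction. ∎

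## References

[1] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[2] Bücher, A. and Kojadinovic, I. (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. *J. Theoret. Probab.* **32**.

[3] Burdzy, K., Kang, W. and Ramanan, K. (2009). The Skorokhod problem in a time-dependent interval. *Stochastic Process. Appl.* **119**.

[4] Chakraborty, M. and Ghosal, S. (2021). Coverage of credible intervals in nonparametric monotone regression. *Ann. Statist.* **49** 1011–1028.

[5] Fang, Z. and Santos, A. (2019). Inference on directionally differentiable functions. *Rev. Econ. Stud.* **86**.

[6] Ghosal, S. and van der Vaart, A. (2017). *Fundamentals of Nonparametric Bayesian Inference*. Cambridge Univ. Press.

[7] Gili, F., Jongbloed, G. and van der Vaart, A. (2023). Adaptive and efficient isotonic estimation in Wicksell's problem. arXiv:2310.05463.

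[8] Gili, F., Jongbloed, G. and van der Vaart, A. (2024). Asymptotically efficient estimation under local constraint in Wicksell's problem. arXiv:2410.14263.

[9] Gili, F., Jongbloed, G. and van der Vaart, A. (2025). Semiparametric Bernstein–von Mises phenomenon via isotonized posterior in Wicksell's problem. arXiv:2502.15352.

[10] Giné, E. and Zinn, J. (1989). Necessary conditions for the bootstrap of the mean. *Ann. Statist.* **17**.

[11] Golubev, G. K. and Levit, B. Y. (1998). Asymptotically efficient estimation in the Wicksell problem. *Ann. Statist.* **26** 2407–2419.

[12] Groeneboom, P. and Jongbloed, G. (1995). Isotonic estimation and rates of convergence in Wicksell's problem. *Ann. Statist.* **23** 1518–1542.

[13] Groeneboom, P. and Jongbloed, G. (2014). *Nonparametric Estimation under Shape Constraints*. Cambridge Univ. Press.

[14] Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35**.

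[15] Mallick, S., Sarkar, S. and Kuchibhotla, A. K. (2023). Generalized asymptotic limit theory and inference for isotonic regression. arXiv:2310.20058.

[16] Sen, B. and Woodroofe, M. (2012). Bootstrap confidence intervals for isotonic estimators in a stereological problem. *Bernoulli* **18** 1249–1266.

[17] Stengle, G. and Yukich, J. E. (1989). Some new Vapnik–Chervonenkis classes. *Ann. Statist.* **17**.

[18] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

[19] Woodroofe, M. and Sun, J. (1993). A penalized maximum likelihood estimate of $f(0+)$ when $f$ is non-increasing. *Statist. Sinica* **3**.
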